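\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{col}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\op}{\mathrm{op}}

\title{Certifying Ramsey properties of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $G\to(H)_r$ if every $r$-colouring of the edges of $G$ has a monochromatic copy of $H$. R\"odl and Ruci\'nski located the threshold for this property in $G_{n,p}$, but the proofs of their $1$-statement provide no way of verifying that a given sample is Ramsey. We show that verification has a threshold of its own. For every cycle $C_\ell$ and every $r$, a polynomial-time algorithm certifies that $G_{n,p}\to(C_\ell)_r$ once $p\gg n^{-(\ell-2)/\ell}$. If $p\le n^{-(\ell-2)/\ell-\eps}$ and $r$ is a large constant, then even sum-of-squares proofs of polynomial degree fail to do so. For triangles the transition is at $n^{-1/3}$, while the Ramsey threshold is $n^{-1/2}$. Sum-of-squares also fails in a polynomial range above $n^{-1/m_k(H)}$ for every $k$-uniform hypergraph $H$ with $m_k(H)>1$. Our algorithm rests on a deterministic counting lemma for odd cycles. It gives a relative triangle removal lemma whose hypothesis holds at density $p\gg n^{-1/3}$, where the linear forms condition of Conlon, Fox and Zhao needs $p\gg n^{-1/4}$.
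\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ and $H$ be $k$-uniform hypergraphs, or \emph{$k$-graphs}, and let $r\ge2$. The notation $G\to(H)_r$ means that each colouring of $E(G)$ with $r$ colours makes some copy of $H$ monochromatic. Since the work of Frankl and R\"odl~\cite{fr}, random graphs have been a main source of sparse graphs with this property. Let $G^k_{n,p}$ be the binomial random $k$-graph, put $G_{n,p}:=G^2_{n,p}$, and for $H$ with at least two edges define
\[
m_k(H):=\max\left\{\frac{e(J)-1}{v(J)-k}: J\subseteq H,\ e(J)\ge2\right\}.
\]
We call $H$ \emph{strictly $k$-balanced} if only $J=H$ attains the maximum.

\begin{thm}[R\"odl and Ruci\'nski~\cite{rr} for $k=2$; \cite{cg,frs} for $k\geq 3$]\label{thm:rr}
Let $r\ge2$ and let $H$ be a $k$-graph with $m_k(H)>1$. There is $B>0$ such that a.a.s.\ $G^k_{n,p}\to(H)_r$ when $p\ge Bn^{-1/m_k(H)}$. If $k=2$, there is also $b>0$ such that a.a.s.\ $G_{n,p}\not\to(H)_r$ when $p\le bn^{-1/m_2(H)}$.
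\end{thm}

The two parts are known as the \emph{$1$-statement} and the \emph{$0$-statement}. The asymmetric version for graphs, conjectured by Kohayakawa and Kreuter, is now also a theorem. Mousset, Nenadov and Samotij~\cite{mns} proved its $1$-statement. Bowtell, Hancock and Hyde~\cite{bhh} and Kuperwasser, Samotij and Wigderson~\cite{ksw} reduced its $0$-statement to a deterministic colouring problem, which Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw} solved.

The two statements differ in kind. Below the threshold there is a witness that is easy to check, namely a good colouring, and the proof in~\cite{bhh} constructs one by an explicit algorithm. Above the threshold, the proofs take a union bound over exponentially many colourings or containers. They show that almost every sample is Ramsey, but identify no checkable feature of the sample that makes it so. In this paper we ask how large $p$ must be for such a feature to exist.

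\subsection{Certifying the $1$-statement}

An algorithm \emph{certifies} the property $G\to(H)_r$ if it outputs either `yes' or `unknown', and outputs `yes' only on inputs which have the property. We allow it to be given a rational number $p$ along with $G$. The aim is for it to output `yes' a.a.s.\ on $G_{n,p}$.

Such algorithms come from Ramsey theorems for pseudorandom graphs, which we now recall. Kohayakawa, R\"odl, Schacht and Skokan~\cite{krss} proved a counting lemma for triangles in jumbled graphs, and Conlon, Fox and Zhao~\cite{cfz1} proved one for all graphs, deducing a Ramsey theorem for any number of colours. In $G_{n,p}$ their hypothesis can be verified from the eigenvalues. It holds for $p\gg n^{-1/5}$ in the case of triangles, and for $p\gg n^{-(\ell-3)/(\ell-1)}$ in the case of $C_\ell$ with $\ell\ge5$ odd. The later linear forms condition~\cite{cfz2} for triangles concerns the homomorphism densities of the subgraphs of $K_{2,2,2}$, and these take their expected values only when $p\gg n^{-1/4}$. For two colours more is known, thanks to Goodman's identity~\cite{good} and its relatives: eigenvalues suffice for triangles when $p\gg n^{-1/3}$~\cite{cfz1}, and Berger, Lee and Schacht~\cite{bls} obtained the analogue for all odd cycles at $p\gg n^{-(\ell-2)/\ell}$. Those arguments are specific to two colours.

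For lower bounds we use the sum-of-squares hierarchy, the standard benchmark for refuting random constraint satisfaction problems (see~\cite{kmow}). It is convenient to define its dual objects directly. Given $G$ and $r$, let $\cJ_j$ be the real span of all functions on $[r]^{E(G)}$ that depend on the colours of at most $j$ edges.

\begin{define}\label{def:pseudo}
Let $D\ge e(H)$. An \emph{$(H,r)$-pseudo-colouring of $G$ of degree $D$} is a linear map $\pE:\cJ_{2D}\to\mathbb{R}$ such that
\begin{enumerate}
\item[(P1)] $\pE[1]=1$;
\item[(P2)] $\pE[f^2]\ge0$ for all $f\in\cJ_D$;
\item[(P3)] for each copy $C$ of $H$ and each set $T\supseteq E(C)$ of at most $2D$ edges, $\pE[f]=0$ whenever $f$ depends only on the colours in $T$ and vanishes unless $C$ is monochromatic.
\end{enumerate}
\end{define}

Expectation over any distribution on good colourings has these properties. If a pseudo-colouring of degree $D$ exists, then there is no sum-of-squares proof of degree $2D$ that $G\to(H)_r$. A pseudo-colouring remains one if we increase $r$, or replace $H$ by a $k$-graph containing it with at most $D$ edges.

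Our main result shows that, for cycles, the algorithmic and sum-of-squares bounds meet at the same exponent.

\begin{thm}\label{thm:main}
Let $\ell\ge3$.
\begin{enumerate}
\item[(i)] For every $r\ge2$ there is a deterministic polynomial-time algorithm which certifies $G\to(C_\ell)_r$, and which a.a.s.\ outputs `yes' on $G_{n,p}$ when $p\gg n^{-(\ell-2)/\ell}$.
\item[(ii)] For every $\eps>0$ there are $r\ge2$ and $c>0$ such that, when $p\le n^{-(\ell-2)/\ell-\eps}$, a.a.s.\ $G_{n,p}$ has a $(C_\ell,r)$-pseudo-colouring of degree at least $n^c$.
\end{enumerate}
\end{thm}

Since $1/m_2(C_\ell)=(\ell-2)/(\ell-1)$, the range in (ii) contains a polynomial interval in which $G_{n,p}$ is Ramsey. For even $\ell$, part (i) is immediate from the Bondy--Simonovits theorem, and the content is that counting edges is already optimal.

The exponent has the following explanation. A sphere tiled by $\ell$-gons has $v-\frac{\ell-2}{\ell}e=2$, however many faces it has, and so does a single $\ell$-gon. Hence $n^{-(\ell-2)/\ell}$ is the density at which a typical $\ell$-cycle becomes a face of many such spheres. Spheres are the simplest dependencies among the constraints imposed by the cycles, and below this density they are too rare to help a proof. For $\ell=3$ the same exponent governs the fundamental group of the random clique complex, as shown by Kahle~\cite{kahle} and Babson~\cite{bab}.

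\subsection{General graphs and hypergraphs}

The gap is not peculiar to cycles.

\begin{thm}\label{thm:hyp}
Let $k\ge2$ and let $H$ be a $k$-graph with $m_k(H)>1$. There are $r\ge2$ and $c>0$ such that, when $p\le n^{-1/m_k(H)+c}$, a.a.s.\ $G^k_{n,p}$ has an $(H,r)$-pseudo-colouring of degree at least $n^c$.
\end{thm}

In particular, for every graph containing a cycle and sufficiently many colours, the $1$-statement of Theorem~\ref{thm:rr} has no low-degree sum-of-squares proof near the threshold.

\subsection{A deterministic counting lemma}\label{sec:det}

We now state the combinatorial result behind Theorem~\ref{thm:main}(i). All finite sets carry the uniform measure. For $f:X\times Y\to\mathbb{R}$ and $g:Y\times Z\to\mathbb{R}$, we write $fg$ for the composition $(fg)(x,z):=\E_y f(x,y)g(y,z)$. We write $\|f\|_2$ for the $L^2$ norm, $\|f\|_\op$ for the norm of $f$ as an operator $L^2(Y)\to L^2(X)$, and
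\[
\|f\|_\square:=\max\{|\E_{x,y}\,a(x)f(x,y)b(y)|: |a|,|b|\le1\}.
\]
Let $V_1,\dots,V_\ell$ be disjoint sets, indexed modulo $\ell$. For functions $f_i$ on $V_i\times V_{i+1}$ put $t(f_1,\dots,f_\ell):=\E\prod_i f_i(x_i,x_{i+1})$.

\begin{define}\label{def:uniform}
Let $\ell=2s+1\geq 3$. Let $\Gamma$ be a graph on $V_1\cup\dots\cup V_\ell$, let $\nu_i$ be $1/p$ times the indicator of its edges on $V_i\times V_{i+1}$, and let $\mu_i:=(1+\nu_i)/2$. We call $\Gamma$ \emph{$(p,\eta)$-uniform} if the following hold for every $i$.
\begin{enumerate}
\item[(U1)] $\|\mu_i-1\|_\op\le\eta$.
\item[(U2)] $\|\mu_{i+1}\mu_{i+2}\cdots\mu_{i+2s}-1\|_2\le\eta$.
\item[(U3)] Let $M:=\mu_{i+s+1}\cdots\mu_{i+2s}$ and $M':=\mu_{i+1}\cdots\mu_{i+s}$. For $w,w'\in V_{i+s+1}$ define
\[
\Phi_{w,w'}(y,z):=M(w,y)M(w',y)\,(\mu_i(y,z)-1)\,M'(z,w)M'(z,w')
\]
on $V_i\times V_{i+1}$. Then $\E_{w,w'}\|\Phi_{w,w'}\|_\square\le\eta$.
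\end{enumerate}
\end{define}

For triangles, (U3) says roughly that a typical pair of vertices has a common neighbourhood in which the edges are evenly distributed.

\begin{thm}\label{thm:count}
For odd $\ell\ge3$ there is $C>0$ such that the following holds for all $0<\eta,\delta\le1$. Let $\Gamma$ be $(p,\eta)$-uniform, and for each $i$ let $0\le f_i\le\nu_i$ and $0\le g_i\le1$ satisfy $\|f_i-g_i\|_\square\le\delta$. Then
\[
|t(f_1,\dots,f_\ell)-t(g_1,\dots,g_\ell)|\le C(\eta^{1/4}+\delta^{1/6}).
\]
\end{thm}

\begin{prop}\label{prop:random}
Let $\ell\ge3$ be odd and $\eta>0$. Let $|V_i|=N$ for all $i$, and let $\Gamma$ contain each pair independently with probability $p\gg N^{-(\ell-2)/\ell}$. Then a.a.s.\ $\Gamma$ is $(p,\eta)$-uniform.
\end{prop}

Call a cycle $x_1\dots x_\ell$ with $x_i\in V_i$ for all $i$ \emph{transversal}.

\begin{col}\label{col:removal}
For odd $\ell\ge3$ and $\eps>0$ there are $\xi,\eta>0$ such that the following holds. If $\Gamma$ is $(p,\eta)$-uniform and $G\subseteq\Gamma$ has at most $\xi p^\ell|V_1|\cdots|V_\ell|$ transversal cycles, then all of them can be destroyed by deleting at most $\eps p|V_i||V_{i+1}|$ edges between $V_i$ and $V_{i+1}$ for each $i$.
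\end{col}

Conlon~\cite[Section~3]{conlon} points out the interest, for number theory, of a relative triangle removal lemma at densities below $n^{-1/4}$, and asks whether jumbledness can reach $n^{-1/3}$. Our hypothesis is not one of jumbledness, so we do not answer that question. Corollary~\ref{col:removal} does reach this density, under a deterministic hypothesis that can be checked efficiently.

\section{Organisation}

Section~\ref{sec:notation} collects some tools and Section~\ref{sec:overview} outlines the arguments. We prove Theorem~\ref{thm:count} in Section~\ref{sec:count} and Proposition~\ref{prop:random} in Section~\ref{sec:random}. From these we deduce Theorem~\ref{thm:main}(i) and Corollary~\ref{col:removal} in Section~\ref{sec:alg}. Section~\ref{sec:setup} reduces the construction of pseudo-colourings to a combinatorial statement, which we prove for cycles in Section~\ref{sec:cycles} and for general $k$-graphs in Section~\ref{sec:hyp}. Section~\ref{sec:conclude} contains remarks and questions.

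\section{Notation and useful results}\label{sec:notation}

We abbreviate `with probability tending to one' to a.a.s., and write $p\gg q$ if $p/q\to\infty$. We put $v_H:=v(H)$. We use without comment that $\|f\|_\square\le\|f\|_\op$, that $\|fg\|_2\le\min\{\|f\|_\op\|g\|_2,\|f\|_2\|g\|_\op\}$, and that $|f|\le\mu$ implies $\|f\|_\op\le\|\mu\|_\op$.

The next two statements are known. The first is the dense model theorem for bipartite graphs.

\begin{lem}[see {\cite[Section~2]{cfz2}}]\label{lem:model}
For every $\delta>0$ there is $\eta>0$ such that the following holds. If $0\le f\le\nu$ on $X\times Y$ and $\|\nu-1\|_\square\le2\eta$, then there is $g:X\times Y\to[0,1]$ with $\|f-g\|_\square\le\delta$.
\end{lem}

\begin{fact}[Alon and Naor~\cite{an}]\label{fact:an}
Given a rational matrix $f$, one can compute a number between $\|f\|_\square$ and $2\|f\|_\square$ in deterministic polynomial time.
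\end{fact}

\begin{lem}\label{lem:cutop}
If $|f|\le\mu$, $\|\mu-1\|_\op\le\eta$ and $\|f\|_\square\le\delta$, where $\delta>0$, then $\|f\|_\op\le3\delta^{1/3}+2\eta$.
\end{lem}

\begin{proof}
Let $\|a\|_2,\|b\|_2\le1$ and $L:=\delta^{-1/3}$. Write $a=a'+a''$, where $a':=a\cdot1_{|a|\le L}$, so that $\|a''\|_1\le1/L$. Split $b$ in the same way. Then
\[
\langle a,fb\rangle=\langle a',fb'\rangle+\langle a'',fb\rangle+\langle a',fb''\rangle .
\]
The first term has modulus at most $L^2\delta$. The second has modulus at most $\langle|a''|,\mu|b|\rangle\le\|a''\|_1\|b\|_1+\eta\le1/L+\eta$, and the third is bounded likewise.
\end{proof}

The following bound is essentially due to Gittens and Tropp~\cite{gt}. We include its short proof.

\begin{lem}\label{lem:gt}
Let $Y$ be a matrix with independent mean-zero entries of variances $\sigma_{yz}^2$. Then
\[
\E\max_{a,b}\sum_{y,z}a_yY_{yz}b_z\le3\sum_y\Big(\sum_z\sigma_{yz}^2\Big)^{1/2}+3\sum_z\Big(\sum_y\sigma_{yz}^2\Big)^{1/2},
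\]
where the maximum is over vectors with entries $\pm1$.
\end{lem}

\begin{proof}
By symmetrisation, and comparison of random signs with Gaussians, the left side is at most $\sqrt{2\pi}\,\E\max\sum g_{yz}a_yY_{yz}b_z$, where the $g_{yz}$ are independent standard Gaussians. Condition on $Y$, and let $\rho_y$ and $\rho'_z$ be the Euclidean norms of its rows and columns. We have $(a_yb_z-a'_yb'_z)^2\le2(a_y-a'_y)^2+2(b_z-b'_z)^2$. The Sudakov--Fernique inequality therefore bounds the Gaussian expectation by
\[
\sqrt2\,\E\max_{a,b}\Big(\sum_yg_y\rho_ya_y+\sum_zg'_z\rho'_zb_z\Big)=\frac{2}{\sqrt\pi}\Big(\sum_y\rho_y+\sum_z\rho'_z\Big).
\]
Now take the expectation over $Y$, using Jensen's inequality and $2\sqrt2<3$.
\end{proof}

\section{Overview of the proofs}\label{sec:overview}

\subsection{The algorithm}
The proof of Theorem~\ref{thm:count} follows the densification method of~\cite{cfz1,cfz2}, in which a sparse edge of the cycle is replaced by a bounded function. The difference lies in the cost of one replacement. We apply the Cauchy--Schwarz inequality only once, doubling the path that avoids the edge, and then freeze the two midpoints $w,w'$. What remains is a bilinear form, namely $\Phi_{w,w'}$. In a random graph its cut norm is small as soon as the corresponding weighted graph has large average degree. The further applications of Cauchy--Schwarz that lead to the linear forms condition would require much larger degrees. We omit them, since Fact~\ref{fact:an} lets us estimate the cut norm directly.

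\subsection{The pseudo-colourings}
Let $m$ be a prime dividing $e(H)$. If the colours on a copy of $H$ sum to $1$ in $\mathbb{Z}_m$, then that copy is not monochromatic. By an argument of Grigoriev~\cite{gri} and Schoenebeck~\cite{sch} (see also~\cite{tul}), sum-of-squares cannot refute a linear system in which small sets of equations have many variables occurring only once.

The copies of $H$ in $G^k_{n,p}$ need not form such a system. For instance, when $p$ is slightly below $n^{-1/3}$, a typical edge lies in many copies of $K_4$ and many octahedra, so these structures cannot be removed by deleting few edges. We therefore split the \emph{copies} of $H$ into boundedly many classes, and give each class its own coordinate of the colour. To find the classes we attach to each copy a closure of bounded size, an idea going back to Shelah and Spencer~\cite{ss}, and separate each copy from all others in its closure. The main point is that this local rule forces expansion on polynomial scales.

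\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Throughout this section $\Gamma$ is $(p,\eta)$-uniform with $\eta\le1$, and implicit constants depend only on $\ell=2s+1$. By (U1) we have $\|\mu_i\|_\op\le2$ and $\E\mu_i\le2$.

\begin{lem}\label{lem:key}
If $|f_j|\le\mu_j$ for all $j$, then for every $i$ we have
\[
t(f_1,\dots,f_\ell)^2\le2\eta+2\|f_{i+1}\cdots f_{i+2s}\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $F:=f_{i+s+1}\cdots f_{i+2s}$, $F':=f_{i+1}\cdots f_{i+s}$ and $P:=F'F$. Then $|F|\le M$ and $|F'|\le M'$, and $t(f_1,\dots,f_\ell)=\E_{y,z}f_i(y,z)P(z,y)$. By Cauchy--Schwarz its square is at most
\[
2\,\E_{y,z}\mu_i(y,z)P(z,y)^2=2\|P\|_2^2+2\,\E_{w,w'}\E_{y,z}F(w,y)F(w',y)(\mu_i(y,z)-1)F'(z,w)F'(z,w').
\]
For fixed $w$ and $w'$, the inner expectation has the form $\E_{y,z}a(y)\Phi_{w,w'}(y,z)b(z)$ with $|a|,|b|\le1$. The lemma follows from (U3).
\end{proof}

\begin{lem}\label{lem:vn}
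If $|f_j|\le\mu_j$ for all $j$ and $\|f_i\|_\op\le\sigma$ for some $i$, then $|t(f_1,\dots,f_\ell)|=O((\eta+\sigma^2)^{1/4})$.
\end{lem}

\begin{proof}
By cyclic symmetry we may take $i=1$. Let $P:=f_1\cdots f_{\ell-1}$ and $Q:=\mu_1\cdots\mu_{\ell-1}$, and let $\bar P$ be $P$ truncated to the interval $[-1,1]$. Since $|P|\le Q$, we have $|P-\bar P|\le|Q-1|$. By (U2), $\|P-\bar P\|_2\le\eta$ and $\|P\|_2\le2$. Hence
\[
\|P\|_2^2\le\langle P,\bar P\rangle+2\eta=2t'+2\eta,
\]
where $t':=t(f_1,\dots,f_{\ell-1},f'_\ell)$ and $f'_\ell(y,x):=\bar P(x,y)/2$.

As $|f'_\ell|\le1/2\le\mu_\ell$, we may apply Lemma~\ref{lem:key} to $t'$ with $i=2$. We have
\[
\|f_3\cdots f_{\ell-1}f'_\ell f_1\|_2\le2^{\ell-3}\|f'_\ell\|_2\|f_1\|_\op\le 2^{\ell-3}\sigma,
\]
and so $t'^2=O(\eta+\sigma^2)$. A second application of Lemma~\ref{lem:key}, now with $i=\ell$, gives
\[
t(f_1,\dots,f_\ell)^2\le2\eta+2\|P\|_2^2\le6\eta+4|t'|=O((\eta+\sigma^2)^{1/2}).\qedhere
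\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The difference in question equals $\sum_i t(g_1,\dots,g_{i-1},f_i-g_i,f_{i+1},\dots,f_\ell)$. Each of $f_j/2$, $g_j/2$ and $(f_j-g_j)/2$ has modulus at most $\mu_j$. Lemma~\ref{lem:cutop} gives $\|(f_i-g_i)/2\|_\op\le3\delta^{1/3}+2\eta$. By Lemma~\ref{lem:vn}, each summand is $O((\eta+\delta^{2/3})^{1/4})$.
\end{proof}

\section{Proof of Proposition~\ref{prop:random}}\label{sec:random}

Put $d:=Np$. The hypothesis says that $N^2/d^\ell\to0$, and it implies that $d\ge N^{2/\ell}$ for large $N$ and that $N/d^{\ell-1}\to0$. The values $\mu_i(y,z)$ are independent, have mean $1$, and lie in $[0,1/p]$.

Condition (U1) holds a.a.s., since the matrix Bernstein inequality~\cite{tropp} gives $\|\mu_i-1\|_\op=O(\sqrt{(\log N)/d})$ a.a.s.

For the other two conditions we estimate moments of path counts. Fix $j+1\le\ell$ consecutive parts. By a \emph{path} we mean a sequence of vertices, one from each of these parts. Its \emph{weight} is the product of the values of the $\mu_i$ on its $j$ consecutive pairs.

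\begin{claim}\label{claim:paths}
Fix at most three paths, and let $W_0$ be the product of their weights. Let $W$ be the weight of a further path $\pi$, whose two ends are fixed and whose interior vertices are chosen uniformly at random. Then
\[
\E[W_0W]\le\big(1+O(1/d)+O(N/d^j)\big)\E[W_0].
\]
The last term may be omitted if one end of $\pi$ is on none of the fixed paths.
\end{claim}

\begin{proof}
Call a pair of $\pi$ \emph{old} if it is a pair of a fixed path. The factors of $W$ on the other pairs have mean $1$ and are independent of $W_0$, and each old pair contributes at most $1/p$. So $\E[W_0W]/\E[W_0]$ is at most
\[
\sum_{I\subseteq[j]}p^{-|I|}\,\mathbb{P}[\text{the pairs of $\pi$ in the positions of $I$ are old}].
\]
The empty set contributes $1$. If $\emptyset\ne I\ne[j]$, these pairs cover at least $|I|$ interior vertices, so $I$ contributes at most $(3/d)^{|I|}$. The set $[j]$ contributes at most $p^{-j}(3/N)^{j-1}=O(N/d^j)$, and it contributes nothing if an end of $\pi$ is on no fixed path.
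\end{proof}

Each value of $Q:=\mu_{i+1}\cdots\mu_{i+2s}$ has mean $1$. By Claim~\ref{claim:paths} with $j=\ell-1$, it has second moment $1+o(1)$. So $\E\|Q-1\|_2^2=o(1)$, and (U2) holds a.a.s.\ by Markov's inequality.

For (U3), put $R:=1+N/d^s$. We apply Claim~\ref{claim:paths} with $j=s$, adding paths one at a time. When $w\ne w'$ we add first a path from $w$, then one from $w'$, and then any others. This gives, for $w\neq w'$,
\begin{equation}\label{eq:moments}
\E M(w,y)^2=O(R),\qquad \E M(w,y)M(w',y)=O(1),\qquad \E M(w,y)^2M(w',y)^2=O(R^2).
\end{equation}
The same bounds hold for $M'$. The three random functions $M$, $M'$ and $\mu_i$ involve disjoint sets of pairs, and so are independent.

Suppose first that $w\ne w'$. Let $u(y):=M(w,y)M(w',y)$ and $u'(z):=M'(z,w)M'(z,w')$. Given $M$ and $M'$, the entries of $\Phi_{w,w'}$ are independent, with mean zero and variance at most $u(y)^2u'(z)^2/p$. By Lemma~\ref{lem:gt}, the conditional expectation of $\|\Phi_{w,w'}\|_\square$ is at most
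\[
\frac{3}{\sqrt d}\big(\|u\|_1\|u'\|_2+\|u\|_2\|u'\|_1\big).
\]
By \eqref{eq:moments} and independence, $\E\|\Phi_{w,w'}\|_\square=O(R/\sqrt d)$. If instead $w=w'$, we bound the cut norm by the $L^1$ norm and obtain $\E\|\Phi_{w,w}\|_\square=O(R^2)$.

The quantity in (U3) thus has expectation $O(R/\sqrt d+R^2/N)$. This is $o(1)$, because $R^2/d=O(1/d+N^2/d^\ell)$ and $R^2/N=O(1/N+N/d^{\ell-1})$. Markov's inequality completes the proof.\qed

\section{Proofs of Theorem~\ref{thm:main}(i) and Corollary~\ref{col:removal}}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\textbf{Case 1: $\ell$ is even.} Bondy and Simonovits~\cite{bs} proved that an $n$-vertex graph with more than $50\ell n^{1+2/\ell}$ edges contains $C_\ell$. The algorithm outputs `yes' if $e(G)>50r\ell n^{1+2/\ell}$. This is sound, and it happens a.a.s.\ for the given range of $p$.

\medskip
\textbf{Case 2: $\ell$ is odd.} Fix $q$ with $K_q\to(C_\ell)_r$, and put $\rho:=\frac12r^{-\binom q2}$. Choose $\delta>0$ small in terms of $\ell,r,q$, and then $\eta>0$ small in terms of $\delta$.

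The algorithm fixes disjoint sets $U_1,\dots,U_q$ of $\lfloor n/q\rfloor$ vertices, without looking at the edges. For each ordered $\ell$-tuple of distinct sets $U_a$, it computes upper bounds on the quantities in (U1)--(U3) that are correct to within a factor of $2$. This takes polynomial time, by Fact~\ref{fact:an} in the case of (U3). It outputs `yes' if all these bounds are at most $\eta$. By Proposition~\ref{prop:random}, applied with $\eta/2$, it does so a.a.s.\ on $G_{n,p}$.

It remains to prove soundness. Suppose that the output on $G$ is `yes', and colour $E(G)$ with $[r]$. For $a<b$ and $c\in[r]$, let $f^c_{ab}$ be $1/p$ times the indicator of the edges of colour $c$ on $U_a\times U_b$. By (U1) we have $\|\sum_cf^c_{ab}-1\|_\square\le2\eta$. So Lemma~\ref{lem:model} provides $g^c_{ab}:U_a\times U_b\to[0,1]$ with $\|f^c_{ab}-g^c_{ab}\|_\square\le\delta$. The function $g_{ab}:=\sum_cg^c_{ab}$ takes values in $[0,r]$ and satisfies $\|g_{ab}-1\|_\square\le r\delta+2\eta$. Replacing these functions by $1$ one at a time gives
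\[
\E\prod_{a<b}g_{ab}(x_a,x_b)\ge1-\tbinom q2r^{\binom q2}(r\delta+2\eta)\ge\tfrac12 ,
\]
where $x_a\in U_a$ are independent and uniform. On expanding the product, we find a colouring $\varphi$ of $E(K_q)$ with $\E\prod_{a<b}g^{\varphi(ab)}_{ab}(x_a,x_b)\ge\rho$. This colouring has an $\ell$-cycle in some colour $c$. As every factor lies in $[0,1]$, the functions $g^c_{ab}$ along this cycle have $t$-value at least $\rho$. By Theorem~\ref{thm:count}, the corresponding functions $f^c_{ab}$ have $t$-value at least $\rho-C(\eta^{1/4}+\delta^{1/6})>0$. The parts are disjoint, so $G$ contains a copy of $C_\ell$ in colour $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{col:removal}]
We use the usual cleaning step of the dense regularity method, in which irregular pairs, sparse pairs and small classes are discarded. It provides $L$ and $\rho>0$, depending only on $\ell$ and $\eps$, with the following property. For any $g_i:V_i\times V_{i+1}\to[0,1]$, one can partition each $V_i$ into at most $L$ classes and declare some pairs of classes \emph{good} so that
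\begin{itemize}
\item the part of each $g_i$ outside the good pairs has expectation at most $\eps/2$, and
\item if $W_i\subseteq V_i$ are classes with every $(W_i,W_{i+1})$ good, then the functions $g_i1_{W_i\times W_{i+1}}$ have $t$-value at least $\rho$.
\end{itemize}
Let $\xi:=\rho/2$. Choose $\delta$ small in terms of $\eps,L,\rho$, and then $\eta$ small in terms of $\delta$. Let $f_i$ be $1/p$ times the indicator of $G$ on $V_i\times V_{i+1}$, and let $g_i$ be given by Lemma~\ref{lem:model}.

Delete the edges of $G$ between consecutive parts that lie outside the good pairs. For each $i$ this removes at most $(\eps/2+L^2\delta)p|V_i||V_{i+1}|\le\eps p|V_i||V_{i+1}|$ edges. Suppose that a transversal cycle survives, with vertices in classes $W_1,\dots,W_\ell$. Restriction to $W_i\times W_{i+1}$ does not increase the cut norm. Theorem~\ref{thm:count}, applied to the restricted functions, then gives $t(f_1,\dots,f_\ell)\ge\rho-C(\eta^{1/4}+\delta^{1/6})>\xi$. This contradicts the hypothesis.
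\end{proof}

\section{Setup to prove Theorems~\ref{thm:main}(ii) and~\ref{thm:hyp}}\label{sec:setup}

In this section $H$ is a $k$-graph with no isolated vertices and $h:=e(H)\ge3$. Given a family $\cF$ of copies of $H$, an edge is \emph{private in $\cF$} if it lies in exactly one member.

\subsection{Pseudo-colourings from linear equations}

The next lemma is the argument of~\cite{gri,sch,tul}, adapted to several systems at once.

\begin{lem}\label{lem:linear}
Let $m$ be a prime dividing $h$, and let $S\ge3$ and $D\ge h$. Let $\cF_1,\dots,\cF_K$ be disjoint families of copies of $H$ in $G$. Suppose that every non-empty $\cF\subseteq\cF_i$ with $|\cF|\le S$ has a private edge, and has more than $2D$ private edges if $|\cF|>S/3$. Then, with $r=m^K$, there is a linear map $\pE:\cJ_{2D}\to\mathbb{R}$ which satisfies {\rm(P1)}, {\rm(P2)}, and {\rm(P3)} for all $C\in\bigcup_i\cF_i$.
\end{lem}

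\begin{proof}
Identify the colours with $\mathbb{Z}_m^K$, and let $\Omega:=(\mathbb{Z}_m^K)^{E(G)}$ and $\zeta:=e^{2\pi\sqrt{-1}/m}$. For $u\in\Omega$, let $|u|$ be the number of edges $e$ with $u_e\ne0$, and let $\chi_u(x):=\zeta^{\langle u,x\rangle}$. The characters $\chi_u$ with $|u|\le j$ form a basis of the complexification of $\cJ_j$.

For $C\in\cF_i$, let $a_C\in\Omega$ equal the $i$th unit vector on the edges of $C$, and zero elsewhere. For a vector $y=(y_C)$ over $\mathbb{Z}_m$, put $u(y):=\sum_Cy_Ca_C$ and $\|y\|:=\max_i|\{C\in\cF_i:y_C\ne0\}|$. If $e$ is private in $\{C\in\cF_i:y_C\ne0\}$, then the $i$th coordinate of $u(y)_e$ is non-zero. So, for $\|y\|\le S$, the hypothesis gives
\begin{equation}\label{eq:width}
u(y)=0\ \Rightarrow\ y=0,\qquad\text{and}\qquad|u(y)|\le2D\ \Rightarrow\ \|y\|\le S/3.
\end{equation}

Call $u$ \emph{derivable} if $|u|\le2D$ and $u=u(y)$ for some $y$ with $\|y\|\le S/3$. By \eqref{eq:width} this $y$ is unique, and we put $\sigma(u):=\sum_Cy_C$. Also by \eqref{eq:width}, if $u$ and $u'$ are derivable and $|u\pm u'|\le2D$, then $u\pm u'$ is derivable and $\sigma(u\pm u')=\sigma(u)\pm\sigma(u')$. Each $a_C$ is derivable, with $\sigma(a_C)=1$.

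For $|u|\le2D$, define $\pE[\chi_u]:=\zeta^{\sigma(u)}$ if $u$ is derivable, and $\pE[\chi_u]:=0$ otherwise. Since $\pE[\chi_{-u}]=\overline{\pE[\chi_u]}$, the map is real on real functions. Clearly (P1) holds.

For (P2), declare $u$ and $u'$ with $|u|,|u'|\le D$ to be equivalent if $u-u'$ is derivable. By the above this is an equivalence relation. Choose a representative $u_A$ of each class $A$. For real $f=\sum_{|u|\le D}c_u\chi_u$ we have
\[
\pE[f^2]=\sum_{u,u'}c_u\overline{c_{u'}}\,\pE[\chi_{u-u'}]=\sum_A\Big|\sum_{u\in A}c_u\zeta^{\sigma(u-u_A)}\Big|^2\ge0 .
\]

For (P3), let $C$, $T$ and $f$ be as in Definition~\ref{def:pseudo}. If $u$ is supported on $T$, then $u$ is derivable exactly when $u+a_C$ is, and so $\pE[\chi_u\chi_{a_C}]=\zeta\,\pE[\chi_u]$. By linearity $\pE[f\chi_{a_C}]=\zeta\,\pE[f]$. On the other hand, $\chi_{a_C}=1$ whenever $C$ is monochromatic, because $m$ divides $h$. Hence $f\chi_{a_C}=f$, and so $\pE[f]=0$.
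\end{proof}

\subsection{Closures and conflicts}

Given $\beta>0$, write $\lambda(F):=v(F)-\beta e(F)$ for a $k$-graph $F$.

\begin{lem}\label{lem:closure}
Let $0<\beta<\alpha$. There are $c_0>0$ and $L\in\mathbb{N}$ such that, for $p\le n^{-\alpha}$, a.a.s.\ $G=G^k_{n,p}$ has the following properties.
\begin{enumerate}
\item[(a)] Every $F\subseteq G$ with $v(F)\le n^{c_0}$ has $\lambda(F)\ge0$.
\item[(b)] For each copy $C$ of $H$ there is a set $X_C\supseteq V(C)$ of at most $L$ vertices, with $\lambda(G[X_C])\le\lambda(C)$, such that
\[
\lambda(G[X_C]\cup F)\ge\lambda(G[X_C])\qquad\text{for all $F\subseteq G$ with $v(F)\le n^{c_0}$.}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha':=(\alpha+\beta)/2$ and $c_0:=(\alpha-\alpha')/(3k)$. For $v\le2n^{c_0}$ and $n$ large, we have $v^kp\le n^{-\alpha'-kc_0}$. So the probability that some $v$ vertices span at least $v/\alpha'$ edges is at most $n^v(v^kp)^{v/\alpha'}\le n^{-kc_0v/\alpha'}$. Summing over $v\ge1$, we see that a.a.s.\ $\lambda(F)\ge(1-\beta/\alpha')v(F)$ for all $F\subseteq G$ with $v(F)\le2n^{c_0}$. This gives (a).

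For (b), let $X_C$ minimise $\lambda(G[X])$ over all $X\supseteq V(C)$ with $|X|\le2n^{c_0}$. Then $\lambda(G[X_C])\le\lambda(C)\le v_H$, and so $|X_C|\le L:=\lceil v_H/(1-\beta/\alpha')\rceil$. For $F$ as in (b), the set $X_C\cup V(F)$ has at most $2n^{c_0}$ vertices. By minimality,
\[
\lambda(G[X_C]\cup F)\ge\lambda(G[X_C\cup V(F)])\ge\lambda(G[X_C]).\qedhere
\]
\end{proof}

Fix $G$ and sets $X_C$ as in Lemma~\ref{lem:closure}. Two distinct copies $C$ and $C'$ \emph{conflict} if $V(C')\subseteq X_C$ or $V(C)\subseteq X_{C'}$. Each $X_C$ contains at most $L^{v_H}$ copies of $H$. The graph of conflicts therefore has an orientation with out-degrees at most $L^{v_H}$, and so is $2L^{v_H}$-degenerate. This proves the following.

\begin{fact}\label{fact:classes}
The copies of $H$ in $G$ can be partitioned into $K:=2L^{v_H}+1$ conflict-free families.
\end{fact}

By Lemma~\ref{lem:linear}, it remains to show that conflict-free families have many private edges.

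\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:cycles}

We may assume that $\eps<2/\ell$. Apply Lemma~\ref{lem:closure} with $H=C_\ell$, $\alpha:=\frac{\ell-2}{\ell}+\eps$ and $\beta:=\frac{\ell-2}\ell+\frac\eps2$. Put
\[
\gamma:=\frac{(1-\beta)\ell}{2}\in(0,1),\qquad\kappa:=\ell(1-\gamma),\qquad S:=\lfloor n^{c_0}/\ell\rfloor .
\]

\begin{lem}\label{lem:cycles}
Every conflict-free family $\cF$ of $\ell$-cycles with $1\le|\cF|\le S$ has at least $\ell+\kappa(|\cF|-1)$ private edges.
\end{lem}

\begin{proof}
We use induction on $|\cF|$, the case $|\cF|=1$ being trivial. If the union of $\cF$ is disconnected, we add up the bounds for its components, using $\kappa\le\ell$. So assume that it is connected.

Fix $C\in\cF$ and put $X:=X_C$. Call an edge \emph{inner} if it lies in $G[X]$, and \emph{outer} otherwise. To each $C'\in\cF\setminus\{C\}$ assign the indicator vector of its outer edges, over $\mathbb{F}_2$. This vector is non-zero, since $C$ and $C'$ do not conflict.

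\begin{claim}\label{claim:rank}
Let $\cF'\subseteq\cF\setminus\{C\}$, and suppose that every component of its union meets $X$. If this union has $e'$ outer edges and the vectors of $\cF'$ have rank $\rho$, then $2e'\ge\ell\rho/\gamma$.
\end{claim}

\begin{proof}
Let the union have $v'$ vertices outside $X$. Take its outer edges and contract $X$ to a single vertex. This gives a connected multigraph with $v'+1$ vertices and $e'$ edges. Each vector of $\cF'$ has even degree at all uncontracted vertices, and hence also at the contracted one. So it lies in the cycle space, and $\rho\le e'-v'$. Lemma~\ref{lem:closure}(b) gives $v'\ge\beta e'$. Therefore $\rho\le(1-\beta)e'=2\gamma e'/\ell$.
\end{proof}

\begin{claim}\label{claim:indep}
The vectors of $\cF\setminus\{C\}$ are linearly independent.
\end{claim}

\begin{proof}
Suppose not, and let $\cF'$ be a minimal dependent subfamily. Its vectors sum to zero and have rank $\rho=|\cF'|-1\ge1$. Every outer edge of its union lies in an even number of members of $\cF'$, so all edges private in $\cF'$ are inner.

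By induction, the members of $\cF'$ within any one component of its union have at least $\ell$ private edges. Hence every component meets $X$, and the union has at least $\ell$ inner edges. Counting incidences between edges and members of $\cF'$ gives $2e'+\ell\le\ell|\cF'|$, that is, $2e'\le\ell\rho$. Since $\gamma<1$, this contradicts Claim~\ref{claim:rank}.
\end{proof}

Now let $\cF':=\cF\setminus\{C\}$ and $\rho:=|\cF|-1$. The union of $\cF$ is connected, so every component of the union of $\cF'$ meets $V(C)\subseteq X$. By the two claims, $2e'\ge\ell\rho/\gamma$.

Let $b$ be the number of incidences between members of $\cF'$ and inner edges, and let $u$ be the number of outer edges that are private in $\cF$. Counting incidences with outer edges gives $\ell\rho-b\ge2e'-u$. Thus
\[
u\ge\ell\rho(1/\gamma-1)+b\ge\kappa\rho+b .
\]
All edges of $C$ are inner, and at least $\ell-b$ of them are private in $\cF$. Altogether there are at least $\ell+\kappa\rho$ private edges.
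\end{proof}

Take the families given by Fact~\ref{fact:classes}, and let $D:=\lfloor\kappa S/7\rfloor$. By Lemma~\ref{lem:cycles}, every non-empty subfamily $\cF$ of one of them with $|\cF|\le S$ has at least $\kappa|\cF|>0$ private edges. This exceeds $2D$ when $|\cF|>S/3$. Lemma~\ref{lem:linear} now gives a $(C_\ell,m^K)$-pseudo-colouring of degree $D$, where $m$ is any prime factor of $\ell$. The theorem follows with $c:=c_0/2$.\qed

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

By passing to a subhypergraph with the same value of $m_k$, we may assume that $H$ is strictly $k$-balanced. Put $\alpha_0:=1/m_k(H)=(v_H-k)/(h-1)<1$. Then $h\ge3$. Moreover, $H$ has minimum degree at least $2$, since deleting a vertex of smaller degree would increase the ratio $(e-1)/(v-k)$.

For $J\subseteq H$, consider the quantity $(v_H-v(J))-\alpha_0(h-e(J))$. It is at most $0$ if $e(J)\ge1$. By strict balance, there is $\kappa>0$ such that it is at most $-\kappa$ if $2\le e(J)<h$. Define
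\[
\Lambda:=\lceil4k/\alpha_0\rceil,\qquad\tau:=\min\Big\{\frac{\alpha_0}2,\frac{\kappa}{2h\Lambda}\Big\},\qquad\beta:=\alpha_0-\tau,\qquad\alpha:=\alpha_0-\frac\tau2 ,
\]
and apply Lemma~\ref{lem:closure}. Taking $J=C\cap F$ above, we obtain for every $k$-graph $F$ and every copy $C$ of $H$ that
\begin{equation}\label{eq:step}
\lambda(F\cup C)-\lambda(F)\le
\begin{cases}
\tau h&\text{if $C$ has at least one edge in $F$,}\\
\tau h-\kappa&\text{if $C$ has at least two, but not all, of its edges in $F$.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:girth}
Let $\cF$ be conflict-free and $2\le j\le\Lambda$. There do not exist distinct $C_1,\dots,C_j\in\cF$ and distinct edges $e_1,\dots,e_j$ with $e_i\in E(C_i)\cap E(C_{i+1})$ for all $i$, where $C_{j+1}:=C_1$.
\end{lem}

\begin{proof}
Suppose that they exist. Let $F_1:=G[X_{C_1}]$, and let $F_i:=F_{i-1}\cup C_i$ for $2\le i<j$. By \eqref{eq:step}, $\lambda(F_i)\le\lambda(F_1)+(i-1)\tau h$. If a copy $C$ had at least two, but not all, of its edges in $F_i$, then
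\[
\lambda(F_i\cup C)\le\lambda(F_1)+\Lambda\tau h-\kappa<\lambda(F_1),
\]
contrary to Lemma~\ref{lem:closure}(b). So a copy with two edges in $F_i$ is contained in $F_i$.

We show by induction that the only members of $\cF$ with two edges in $F_i$ are $C_1,\dots,C_i$. For $i=1$ this holds because $\cF$ is conflict-free. The same argument applies with any member of $\cF$ in place of $C_1$, and shows that distinct members share at most one edge. Now let $i\geq 2$, and suppose that $C\in\cF$ has two edges in $F_i$ but at most one in $F_{i-1}$. Then $C\subseteq F_i$, so $C$ shares at least $h-1\ge2$ edges with $C_i$. Hence $C=C_i$, which completes the induction.

However, $C_j$ has the two edges $e_{j-1}$ and $e_j$ in $F_{j-1}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:hypprivate}
Every conflict-free family $\cF$ with $1\le|\cF|\le n^{c_0}/v_H$ has at least $|\cF|^{1/v_H}/(2k)$ private edges.
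\end{lem}

\begin{proof}
Let $F$ be the union of $\cF$. By Lemma~\ref{lem:closure}(a), its average degree is at most $k/\beta\le\Lambda/2$. So at least half of its vertices have degree at most $\Lambda$.

Let $w$ be such a vertex, and suppose that it lies in no private edge. Consider the bipartite incidence graph between the edges of $F$ at $w$ and the members of $\cF$ containing $w$. Every such edge lies in at least two members, and every such member has at least two edges at $w$. So the incidence graph has a cycle. Its length is $2j$ for some $2\le j\le\Lambda$, which contradicts Lemma~\ref{lem:girth}.

Hence the private edges cover at least $v(F)/2$ vertices, and there are at least $v(F)/(2k)$ of them. Finally, $|\cF|\le v(F)^{v_H}$.
\end{proof}

By Fact~\ref{fact:classes} and Lemma~\ref{lem:hypprivate}, we may apply Lemma~\ref{lem:linear} with $S:=\lfloor n^{c_0}/v_H\rfloor$ and $D:=\lfloor(S/3)^{1/v_H}/(5k)\rfloor$. This proves the theorem with $r:=m^K$, where $m$ is a prime factor of $h$, and $c:=\min\{\tau/2,c_0/(2v_H)\}$.\qed

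\section{Concluding remarks}\label{sec:conclude}

We first make the scope of Theorem~\ref{thm:main} precise. Part (ii) is a lower bound against sum-of-squares, and not against all efficient algorithms. The algorithm in part (i) uses eigenvalues and semidefinite programming, but we have not shown that its certificate can be written as a sum-of-squares proof of bounded degree. Also, the number of colours in part (ii) depends on $\eps$.

Some lower bound on the number of colours is needed. In a $2$-colouring, every non-monochromatic triangle has exactly two vertices at which its edges differ in colour. So $G\to(K_3)_2$ whenever the maximum cuts of the graphs $G[N(v)]$ sum to less than twice the number of triangles. This form of Goodman's argument was used by Dudek and R\"odl~\cite{dr}, and it is already effective for $G_{n,p}$ when $p\gg n^{-1/2}$.

For a counting version of the problem, three colours are enough. Let $p=n^{-\alpha}$ with $1/3<\alpha<1$, let $H=K_3$, and use the notation of Section~\ref{sec:cycles}. If two triangles conflict, then both lie in some $F=G[X_C]$ with $v(F)\le L$, $e(F)\ge4$ and $\lambda(F)\le3-3\beta$. Any such $F$ has $v(F)-\alpha e(F)\le3-3\alpha-(\alpha-\beta)$. By Markov's inequality, a.a.s.\ only $o(n^3p^3)$ triangles are in a conflict. Applying Lemma~\ref{lem:linear} with $K=1$ to the others gives a functional on $3$-colourings under which the number of monochromatic triangles has value $o(n^3p^3)$. By contrast, for $p\gg n^{-1/3}$ the proof in Section~\ref{sec:alg} certifies that every $3$-colouring has $\Omega(n^3p^3)$ of them.

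\begin{ques}
Does Theorem~\ref{thm:main}(ii) hold for triangles with $r=3$, for every $\eps>0$?
\end{ques}

Theorem~\ref{thm:hyp} shows that a gap exists for every $H$ with $m_k(H)>1$, but we have found its extent only for cycles. The most natural next case is that of cliques.

\begin{ques}
For $t\ge4$ and large $r$, what is the least density at which $G_{n,p}\to(K_t)_r$ can be certified in polynomial time?
\end{ques}

Finally, the Kohayakawa--Kreuter threshold depends only on the two densest graphs in a tuple $(H_1,\dots,H_r)$. The contrast above between two and many triangles shows that the remaining graphs do matter for certification. It would be interesting to know for which tuples the $1$-statement can be certified at the Kohayakawa--Kreuter threshold itself.

\end{document}
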